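# Natural boundaries, bivariate Euler products, and ask zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W(X,Y)\neq1$ be an integer polynomial with $W(X,0)=1$ and without cyclotomic factors. The Euler product $\prod_pW(p,p^{-s})$ is conjectured to have a natural boundary on a line determined by the Newton polygon of $W$. We prove this unconditionally for all $W$ outside one explicit class. Our theorem covers products whose zeros and poles accumulate nowhere on the line, to which Estermann's method cannot apply. As an application, we determine the natural boundaries of families of ask, class-counting, and orbit-counting zeta functions arising from Hadamard products.

*2020 Mathematics Subject Classification.* 11M41, 30B40, 30B50, 11N36, 20E45.

## 1 Introduction

**Uniform zeta functions.** Many Dirichlet series which count subgroups, conjugacy classes, or orbits have the form
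$$Z_W(s)=\prod_pW(p,p^{-s})$$
for a single rational function $W(X,Y)$; see [GSS88, dSW08, Ros18]. Much work goes into computing $W$. For example, Carnevale, Moustakas, and Rossmann [CMR24] use coloured permutation statistics to do so for ask zeta functions of certain direct sums of modules of matrices. In such examples, the denominator of $W$ only contributes translates of the Riemann zeta function $\zeta$. The numerator decides how far $Z_W$ can be continued.

**The natural boundary conjecture.** Estermann [Est28] treated integer polynomials in $Y$ alone. Unless $W$ is cyclotomic, the imaginary axis is then a natural boundary for $Z_W$; see also [Dah52].

For a non-cyclotomic polynomial in two variables, discard the cyclotomic factors. Let $\beta$ be the largest ratio $n/m$ among the remaining monomials $X^nY^m$ with $m\ge1$. Then $Z_W$ is meromorphic for $\Re s>\beta$. A conjecture originating in [dSG02, 1.4] and [dSW08, 1.11] predicts, in the form recorded by Bhowmik and Schlage-Puchta [BSP10, Conj. 1], that the line $\Re s=\beta$ is a natural boundary. See [Alb24] for a recent survey.

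**Accumulating zeros and poles.** The known cases follow Estermann in showing that every point of the line is a limit of zeros or poles. Du Sautoy and Grunewald [dSG02] did this when the leading part of $W$, its *ghost*, is not cyclotomic. The method also works if the local factors have zeros to the right of the line and only finitely many translates of $\zeta$ can cancel them. Further cases were obtained under hypotheses on the zeros of $\zeta$. See [dSW08, Ch. 5], [BSP07], and [BSP10, Thm 1].

Bhowmik and Schlage-Puchta [BSP10] showed that no refinement of this method can prove the conjecture, because for some $W$ no point of the line is such a limit. This happens in very small examples. By [CMR24, Ex. 2.3 and Cor. 5.11], the ask zeta function of the diagonal $2\times2$ matrices is
$$\zeta(s)^3\prod_p\bigl(1+(1-4p^{-1}+p^{-2})p^{-s}+p^{-2-2s}\bigr).\tag{1.1}$$
Here $\beta=0$, and for large $p$ all local zeros lie to the left of the imaginary axis.

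**Main result.** Theorem 2.1 proves the conjecture for every polynomial which is not *critical*. A critical polynomial must satisfy two conditions:

- For large $p$, it has no local zeros to the right of the line.
- One of its normalised roots approaches a root of the ghost at exactly the rate $p^{-1/2}$.

In particular, the conjecture holds whenever infinitely many local factors vanish to the right of the line. Wherever the local zeros lie, it also holds if the ghost is squarefree and $\beta$ has odd denominator. We do not settle the conjecture for critical polynomials, the simplest of which is $1+Y+XY^2$.

A proof of the Riemann hypothesis has recently been announced; see [Liu26]. We do not use it. It would shorten Section 3, but it supplies no zeros or poles in examples such as (1.1).

**A method.** The main new argument is in Section 4. Dividing each local factor by its ghost gives it poles on the line, each with a zero nearby. If the zeros lie on or to the left of the line, we look for these poles from the right, at a distance comparable to that between a pole and its zero. This recalls the series of simple fractions studied by Poincaré, Goursat, and Borel. Our series need not converge absolutely on the boundary, and the other primes could mask a given pole. We show that on average they do not, using a sieve, a Littlewood–Paley estimate, and Huxley's theorem on primes in short intervals.

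**Applications.** In Section 5, we find the natural boundary for each of the three families of Hadamard products computed in [CMR24], whenever there are at least two non-trivial factors. All cases with exactly two factors require Section 4.

Throughout, $p$, $q$, and $\ell$ denote primes.

## 2 Branches and natural boundaries

In this section, we state the main theorem and collect the algebraic facts needed for its proof.

### 2.1 Ghosts and branches

**Reduced polynomials.** Let $\mathcal W=1+Y\,\mathbb Z[X^{\pm1},Y]$. A rational function is **cyclotomic** if it is a finite product of integer powers of binomials $1-X^nY^m$ with $n\in\mathbb Z$ and $m\ge1$. Its Euler product is then meromorphic on $\mathbb C$. We call $W\in\mathcal W\setminus\{1\}$ **reduced** if $1$ is the only cyclotomic element of $\mathcal W$ dividing it. Every non-cyclotomic element of $\mathcal W$ is the product of a cyclotomic element and a reduced one.

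**Branches.** Let $W\in\mathcal W$ have degree $d\ge1$ in $Y$. Let $\beta=a/b$, in lowest terms with $b\ge1$, be the maximum of $n/m$ over its monomials $X^nY^m$ with $m\ge1$. Write
$$\widetilde W(X,u):=W(X,X^{-\beta}u)=\sum_{\nu\ge0}W_\nu(u)X^{-\nu}.$$
Here $W_\nu\in\mathbb Z[u]$, and $W_\nu=0$ unless $b\nu\in\mathbb Z$. The polynomial $W_0$ is the **ghost** of $W$. Let $r\ge1$ be its degree.

By the Newton–Puiseux theorem, there is a multiple $N$ of $b$ such that
$$\widetilde W(X,u)=\prod_{j=1}^d\bigl(1-\alpha_j(X)u\bigr),$$
where the **branches** $\alpha_j$ are convergent power series in $X^{-1/N}$. We evaluate them at large real $X$. Put $\omega_j=\alpha_j(\infty)$, and number the branches so that $\omega_j\ne0$ if and only if $j\le r$. Thus $W_0=\prod_{j\le r}(1-\omega_ju)$.

### 2.2 The main theorem

A reduced polynomial is **critical** if both of the following hold for all large $X$.

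- **(C1)** $|\alpha_j(X)|\le1$ for all $j$.
- **(C2)** $|\alpha_j(X)-\omega_j|\asymp X^{-1/2}$ for some $j\le r$.

**Theorem 2.1.** *Let $W\in\mathcal W$ be reduced and not critical. Then $Z_W$ continues meromorphically to $\Re s>\beta$, but not to any neighbourhood of any point of the line $\Re s=\beta$.*

The proof is completed in Section 4.5.

**Corollary 2.2.** *Let $W\in\mathcal W$ be reduced. Then $\Re s=\beta$ is a natural boundary for $Z_W$ in each of the following cases.*

1. *For infinitely many $p$, the function $W(p,p^{-s})$ has a zero with $\Re s>\beta$.*
2. *The ghost is squarefree and $W_{1/2}=0$. (The latter is automatic if $b$ is odd.)*

*Proof.* In the first case, (C1) fails. If $W_0$ is squarefree and (C2) holds for $j$, then $|\widetilde W(X,1/\omega_j)|\asymp X^{-1/2}$, so $W_{1/2}\ne0$. ∎

**Example 2.3.** The second case includes every reduced $W$ of degree one in $Y$. Hence
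$$\sum_{n\ge1}\operatorname{rad}(n)n^{-s}=\zeta(s)\prod_p\bigl(1+(p-1)p^{-s}\bigr)\qquad\text{and}\qquad\prod_p(1+p^{-s}-p^{2-s})$$
have natural boundaries $\Re s=1$ and $\Re s=2$, respectively. In neither case do zeros or poles accumulate on the boundary. The polynomials $1+Y+XY^2$ and $(1-XY)^2+Y$ are critical.

### 2.3 The shape of the branches

Until the end of Section 4, $W$ is reduced. Call $W$ **steep** if $\log|\alpha_j(X)|\ge X^{-\kappa}$ for some $j\le r$, some $\kappa\in(0,1)$, and all large $X$. The next lemma explains the exponent in (C2).

**Lemma 2.4.** *Suppose that $W$ is not steep, and let $j\le r$. Then $\omega_j$ is a root of unity and $\alpha_j=\omega_j\exp(-\xi_j)$, where $\xi_j$ is a nonzero convergent power series in $X^{-1/N}$ with*
$$\xi_j(X)=ia_jX^{-1/2}+O(X^{-1}),\qquad a_j\in\mathbb R.$$

*Proof.* The numbers $\omega_1,\dots,\omega_r$ are the roots of a monic integer polynomial, and $0<|\omega_j|\le1$. By Kronecker's theorem, they are roots of unity.

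Write $\xi_j=\sum_{\nu>0}c_{j,\nu}X^{-\nu}$, and let $C_\nu$ be the multiset $\{c_{j,\nu}:j\le r\}$. The substitution $X^{-1/N}\mapsto e^{2\pi i/N}X^{-1/N}$ fixes $W$. It therefore permutes the inverse roots $X^\beta\alpha_j$ of $W$, and hence the $\xi_j$. Thus $C_\nu$ is invariant under multiplication by $e^{2\pi i\nu}$. In particular, its sum is zero for $0<\nu<1$.

Suppose that $\nu<1$ is minimal with $C_\nu\not\subseteq i\mathbb R$. Then $\Re c_{j,\nu}<0$ for some $j$, and $\log|\alpha_j|\sim-(\Re c_{j,\nu})X^{-\nu}$. This makes $W$ steep. Hence $C_\nu\subseteq i\mathbb R$ for all $\nu<1$. By invariance, such a $C_\nu$ consists of zeros unless $\nu=1/2$.

Finally, suppose that $\xi_j=0$. Then $W$ has a common factor with $1-(X^aY^b)^k$ for some $k\ge1$. Since $X^aY^b$ belongs to a basis of the group of Laurent monomials, the irreducible factors of this binomial are cyclotomic polynomials in $X^aY^b$. This is impossible for reduced $W$. ∎

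In this situation, we fix $Q\ge1$ with $\omega_j^Q=1$ for all $j\le r$.

### 2.4 Two factorisations

Put $Z(z)=Z_W(\beta+z)=\prod_p\widetilde W(p,p^{-z})$. Let $p_0$ be so large that all the series above converge for $X\ge p_0$. A **local zero** is a number $z$ with $p^z=\alpha_j(p)$ for some $p>p_0$ and $j\le r$. Both lemmas below use the standard device of extracting translates of $\zeta$; cf. [dSW08, Ch. 5].

**Lemma 2.5.** *The function $Z$ is meromorphic for $\Re z>0$. Let $z$ be a non-real local zero in this half-plane at which $Z$ does not vanish. Then $\zeta(\nu+mz)=0$ for some $m\ge1$ and some $\nu\in b^{-1}\mathbb Z$ with $0\le\nu<1$.*

*Proof.* Given $M$, choose finitely many integers $k_{\nu,m}$, with $0\le\nu\in b^{-1}\mathbb Z$ and $1\le m\le M$, such that
$$W^*:=\widetilde W\prod_{\nu,m}(1-X^{-\nu}u^m)^{k_{\nu,m}}\equiv1\pmod{u^{M+1}}.$$
Then $W^*=1+O(|u|^{M+1})$, uniformly for $X\ge1$ and for $u$ in a compact subset of the open unit disc. In the identity
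$$Z(z)=\prod_{\nu,m}\zeta(\nu+mz)^{k_{\nu,m}}\prod_pW^*(p,p^{-z}),$$
the last product is therefore holomorphic for $\Re z>1/(M+1)$. It vanishes at the local zeros there. Both claims follow, since $\zeta$ has no non-real poles and no zeros with real part at least $1$. ∎

If $W$ is not steep, define
$$U(X,u)=\prod_{j\le r}\frac{1-\alpha_j(X)u}{1-\omega_ju},\qquad F(z)=\prod_{p>p_0}U(p,p^{-z}),\qquad c_m=i\sum_{j\le r}a_j\omega_j^m.$$

**Lemma 2.6.** *Suppose that $W$ is not steep.*

1. *The quotient $Z/F$ is meromorphic in a half-plane $\Re z>-\delta$ with $\delta>0$.*
2. *The $c_m$ are integers depending only on $m$ modulo $Q$. For $\Re z>0$,*
$$\operatorname{ord}_zF=\sum_{m\ge1}c_m\operatorname{ord}_{1/2+mz}\zeta+\#\{(p,j):p>p_0,\ j\le r,\ p^z=\alpha_j(p)\}.\tag{2.1}$$

*Proof.* Put $x=X^{-1/b}$. Modulo $x$, the polynomial $\prod_j(T-\alpha_j)\in\mathbb Z[x][T]$ equals $T^{d-r}g(T)$ with $g(0)=\pm1$. These two factors generate the unit ideal of $\mathbb Z[T]$. Hensel's lemma over $\mathbb Z[[x]]$ gives
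$$V:=\prod_{j>r}(1-\alpha_ju)\in1+xu\,\mathbb Z[[x]][u].$$
The coefficients of $V$ converge near $x=0$, and $\widetilde W=UVW_0$.

(1) The Euler product of $W_0$ is meromorphic on $\mathbb C$, so it suffices to treat $V$. Working through the powers of $x$ in turn, multiply $V$ by finitely many factors $(1-x^ku^m)^{\pm1}$ with $k,m\ge1$ to obtain $V^*\equiv1\pmod{x^{2b}}$. Let $D\ge d$ bound the exponents $m$ used, and put $\|u\|=\max(1,|u|)$.

The function $V^*$ is holomorphic and bounded where $|x|\|u\|^D$ is sufficiently small. The Schwarz lemma gives $V^*-1\ll(|x|\|u\|^D)^{2b}$ there. For $X=p$, $u=p^{-z}$, and $\Re z>-1/(4bD)$, this is $O(p^{-3/2})$. The Euler product of $V^*$ over large primes is thus holomorphic in that half-plane. The extracted factors contribute finitely many translates of $\zeta$.

(2) Uniformly for $u$ in a compact subset of the open unit disc,
$$U(X,u)=1+X^{-1/2}\sum_{m\ge1}c_mu^m+O(|u|/X).$$
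Since $U=\widetilde W/(VW_0)\in\mathbb Z[[x,u]]$, the $c_m$ are integers. Their periodicity is clear. The expansion also shows that
$$\prod_{p>p_0}\Bigl(U(p,p^{-z})\prod_{m\ge1}(1-p^{-1/2-mz})^{c_m}\Bigr)$$
converges absolutely and locally uniformly for $\Re z>0$. The function $F$ is this product times $\prod_m\zeta(1/2+mz)^{c_m}$, with the Euler factors at $p\le p_0$ omitted. This gives (2.1). ∎

Both $Z$ and $F$ commute with complex conjugation. If either continues meromorphically across a point of the imaginary axis, it is therefore holomorphic and nonzero on some open disc in the upper half-plane centred on that axis. We call this a **clean disc** for the function.

## 3 Local zeros to the right of the boundary

When local zeros lie to the right, we must show that zeros of $\zeta$ do not cancel all of them. Sorting zeros by rays and dividing by large primes goes back to Estermann and Dahlquist; see also [BSP07]. The relevance of transcendence theory to such cancellations is noted in [BSP10, §2].

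### 3.1 Rays

A **ray** is a set $\mathbb Q_{>0}z$ with $\Re z>0$ and $\Im z>0$. Distinct rays are disjoint.

**Lemma 3.1.** *At most two primes contribute local zeros to a given ray. A ray contains at most $2r$ local zeros.*

*Proof.* The six exponentials theorem [Lan66, Ch. II] states the following. If $x_1,x_2\in\mathbb C$ are $\mathbb Q$-linearly independent, and so are $y_1,y_2,y_3\in\mathbb C$, then some $e^{x_ky_l}$ is transcendental.

The numbers $\alpha_j(p)$ are algebraic. So if $p$ contributes a local zero to $\mathbb Q_{>0}z$, then $p^z$ is algebraic. Three such primes would contradict the theorem, applied to $1,z$ and the logarithms of the primes. Finally, $p$ and $j$ determine the real part of a local zero, and hence its position on the ray. ∎

### 3.2 Counting rays

**Proposition 3.2.** *If (C1) fails, then the imaginary axis is a natural boundary for $Z$.*

*Proof.* For $j\le r$, the function $\log|\alpha_j(X)|$ is a real convergent power series in $X^{-1/N}$. Hence there are $j\le r$ and $\kappa>0$ with $\log|\alpha_j(X)|\ge X^{-\kappa}$ for large $X$. If $W$ is steep, we choose them with $\kappa<1$.

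Suppose that the claim is false. Let $\mathcal D$, with centre $it_0$, be a clean disc for $Z$ if $W$ is steep and for $F$ otherwise. For each large $p$, choose $z_p$ with
$$p^{z_p}=\alpha_j(p),\qquad|\Im z_p-t_0|\le\pi/\log p.$$
Then $z_p\to it_0$ and $\Re z_p\ge p^{-\kappa}/\log p$. Discarding finitely many primes, we may assume that $\lambda z_p\in\mathcal D$ for all $\lambda$ in a fixed interval around $1$.

By Lemma 3.1, the $z_p$ with $p\le P$ lie on $\gg P/\log P$ distinct rays. We will contradict this, using that $\zeta$ has $O(T\log T)$ zeros with imaginary part in $(0,T]$.

*The steep case.* By Lemma 2.5, each of our rays contains a point $mz_p=\varrho-\nu$, where $\zeta(\varrho)=0$ and $\nu$ takes one of $b$ values. Since $m\Re z_p<1$, we have $0<\Im\varrho\ll P^\kappa\log P$. There are thus only $O(P^\kappa\log^2P)$ rays, a contradiction.

*The remaining case.* For each of our rays $C$, put
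$$S_C=\{w\in C:\zeta(1/2+w)=0\}.$$
Formula (2.1) at $z_p$ shows that $S_C\neq\varnothing$ and that not all $c_m$ vanish. Elements of $S_C$ have real part less than $1/2$, and hence imaginary part $O(P^{\kappa+1})$. Let $w_C$ be the highest element of $S_C$, and put $T_C=\Im w_C$. We claim that
$$\#S_C\gg T_C/\log T_C\tag{3.1}$$
once $T_C$ exceeds a constant independent of $C$.

Let $m_0\ge1$ be minimal such that $c_{m_0k}\ne0$ for some $k$ coprime to $Q$, and fix such a $k$. By the prime number theorem in progressions, there are $\gg T_C/\log T_C$ primes $\ell>m_0$ with
$$\ell\equiv k\pmod Q,\qquad z:=w_C/(m_0\ell)\in\mathcal D.$$
Discard the at most $2r$ of them for which $z$ is a local zero.

For the others, the sum in (2.1) vanishes, although its term $m=m_0\ell$ does not. Hence $c_m\ne0$ and $mz\in S_C$ for some other $m$. We have $m<m_0\ell$ by the choice of $w_C$, and then $\ell\nmid m$ by the choice of $m_0$. So $\ell$ is the largest prime factor of the denominator of $mz/w_C$. Different $\ell$ therefore give different elements of $S_C$, which proves (3.1).

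The sets $S_C$ are disjoint. By (3.1), only $O(\log^2T)$ rays satisfy $T<T_C\le2T$ for large $T$. Only $O(1)$ rays have bounded $T_C$. The total is $O(\log^3P)$, again a contradiction. ∎

## 4 Natural boundaries without zeros or poles

The following is the central result of this article.

**Proposition 4.1.** *Suppose that (C1) holds and that $\xi_j(X)=O(1/X)$ for all $j\le r$. Then the imaginary axis is a natural boundary for $Z$.*

Under these assumptions, the product $F$ converges absolutely for $\Re z>0$ and has no zeros there, provided that $p_0$ is large. We will show that $(F'/F)'$ is nevertheless unbounded near every segment of the axis. After a sieve estimate, we choose test points at which one prime contributes a large term. We then bound the remaining terms on average over these points.

### 4.1 A sieve estimate

**Lemma 4.2.** *Let $P$ be large, $h\ge1$, and $0.9\le\rho\le1.1$. Suppose that $\rho=1$ or $|\rho-1|\ge(\log P)^{-3}$. Consider the pairs of primes $(p,q)$ with $P<p\le2P$ and $|q-p^\rho|\le h$, where $q\ne p$ if $\rho=1$. Their number is $O(hP/\log^2P)$, with an absolute constant.*

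*Proof.* For $k\ne0$, the number of $p\le2P$ with $p+k$ prime is $\ll(|k|/\varphi(|k|))P/\log^2P$; see [MV07, Ch. 3]. Summing over $k$ settles the case $\rho=1$.

Let $\rho\ne1$, and put $g(n)=\lfloor n^\rho\rfloor+k$ for $k\in\mathbb Z$. It suffices to show, uniformly in $k$, that $n$ and $g(n)$ are both prime for $O(P/\log^2P)$ integers $n\in(P,2P]$. We first prove that, for $d_1,d_2\le P^{1/50}$,
$$\#\{P<n\le2P:d_1\mid n,\ d_2\mid g(n)\}=\frac P{d_1d_2}+O(P^{9/10}).\tag{4.1}$$

Write $n=d_1m$. The second condition says that $((d_1m)^\rho+k)/d_2$ has fractional part less than $1/d_2$. For $1\le l\le P^{1/10}$, the function $f(m)=l(d_1m)^\rho/d_2$ satisfies
$$|f''|\asymp\Lambda:=|\rho-1|\,l\,d_1^2P^{\rho-2}/d_2.$$
Van der Corput's second derivative test gives
$$\sum_me^{2\pi if(m)}\ll(P/d_1)\Lambda^{1/2}+\Lambda^{-1/2}\ll P^{3/5}.$$
The Erdős–Turán inequality bounds the error in (4.1) by $O(P^{9/10}+P^{3/5}\log P)$, as required. For these two tools, see [Mon94, Chs 1 and 3].

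Put $y=P^{1/100}$. Selberg's weights [MV07, Ch. 3] are real numbers $s_l$, supported on $1\le l\le y$, with
$$s_1=1,\qquad|s_l|\le1,\qquad0\le\sum_{l,l'}\frac{s_ls_{l'}}{\operatorname{lcm}(l,l')}\le\frac1{\log y}.$$
By (4.1),
$$\sum_{P<n\le2P}\Bigl(\sum_{l\mid n}s_l\Bigr)^2\Bigl(\sum_{l\mid g(n)}s_l\Bigr)^2\le\frac P{\log^2y}+O(y^4P^{9/10}).$$
Each $n$ for which $n$ and $g(n)$ are primes exceeding $y$ contributes $1$. Only $O(yP^{1/10})$ values of $n$ satisfy $2\le g(n)\le y$. ∎

### 4.2 Test points

Assume the hypotheses of Proposition 4.1, and suppose that its conclusion fails. Then $Z$ is meromorphic near $iI$ for a compact interval $I\subset(0,\infty)$ of positive length. Increase $p_0$ so that
$$\Re\xi_j(q)\ge0,\qquad|\xi_j(q)|/\log q\le\tfrac14\min I\qquad(q>p_0,\ j\le r).\tag{4.2}$$
By Lemma 2.6, after shrinking $I$, the function $\Phi:=(F'/F)'$ is bounded near $iI$.

**Partial fractions.** Let $\Lambda_j=\{\mu\in Q^{-1}\mathbb Z:e^{2\pi i\mu}=\omega_j\}$ and
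$$h_j(v)=-\frac{d^2}{dv^2}\log(1-\omega_je^{-v})=\frac{\omega_je^{-v}}{(1-\omega_je^{-v})^2}=\sum_{\mu\in\Lambda_j}\frac1{(v-2\pi i\mu)^2}.$$
For $\Re z>0$, we obtain
$$\Phi(z)=\sum_{j\le r}\sum_{q>p_0}\log^2q\,\bigl(h_j(z\log q)-h_j(z\log q+\xi_j(q))\bigr).\tag{4.3}$$
Equivalently,
$$\Phi(z)=\sum_{j\le r}\sum_{q>p_0}\sum_{\mu\in\Lambda_j}\Bigl(\frac1{(z-w_0)^2}-\frac1{(z-w_1)^2}\Bigr),\qquad w_0=\frac{2\pi i\mu}{\log q},\quad w_1=w_0-\frac{\xi_j(q)}{\log q}.\tag{4.4}$$
Note that $\Re w_1\le\Re w_0=0$.

**Parameters.** Let $\theta\ge1$ be the least exponent occurring in any $\xi_j$. We may assume that $|\xi_1(X)|\asymp X^{-\theta}$. Fix $0<\eta\le1/100$. For large $R$ and a number $P\in[R,R^{1+\eta}]$ to be chosen later, put
$$L=\log R,\qquad R_1=R^{1+2\eta},\qquad\varepsilon=cP^{-\theta}/L.$$
Here $c>0$ depends only on $W$ and is so small that $|\xi_1(p)|\ge3\varepsilon\log p$ for $P<p\le2P$.

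Implied constants may depend on $W$ and $I$. They depend on $\eta$ only where indicated. The notation $o(\cdot)$ refers to $R\to\infty$ with $\eta$ fixed, uniformly in $P$ and in the test points defined next.

**The main term.** Let $\mathcal T$ be the set of pairs $(p,\lambda)$ with
$$P<p\le2P,\qquad\lambda\in\Lambda_1,\qquad t:=2\pi\lambda/\log p\in I.$$
The **test point** of such a pair is $z=\varepsilon+it$. We have $\lambda\asymp L$ and $\#\mathcal T\asymp P$.

At a test point, split (4.4) as $\Phi=\Phi_0+\Phi_1+\Phi_2$, where

- $\Phi_0$ contains the terms with $(q,\mu)=(p,\lambda)$,
- $\Phi_1$ contains the other terms with $q\le R_1$, and
- $\Phi_2$ contains the terms with $q>R_1$.

Since $|1+w|^2\ge1+|w|^2$ for $\Re w\ge0$, we have
$$\Re\bigl(\varepsilon^2\Phi_0(z)\bigr)=\sum_{j:\,\omega_j=\omega_1}\Re\Bigl(1-\Bigl(1+\frac{\xi_j(p)}{\varepsilon\log p}\Bigr)^{-2}\Bigr)\ge\frac9{10}.\tag{4.5}$$

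### 4.3 Small primes

**Lemma 4.3.** $\sum_{\mathcal T}\varepsilon^2|\Phi_1(z)|\le O(\eta P)+o(P)$.

*Proof.* Let $\tau$ denote $\varepsilon^2$ times the absolute value of a term of (4.4). Then $\tau\le2$. Put $t'=2\pi\mu/\log q$ and $I'=[\frac12\min I,\,2\max I]$.

*Terms with $t'\notin I'$.* By (4.2), we have $\tau\ll\varepsilon^2/(t-t')^2$. At each test point, these terms contribute $\ll\varepsilon^2\sum_{q\le R_1}\log q=o(1)$.

*Terms with $t'\in I'$ and $q\le P/L^2$.* There are $O(P/L^2)$ such terms. For fixed $\lambda$, the test points are $\gg1/(PL)\gg\varepsilon$ apart. Hence $\sum_{\mathcal T}\varepsilon^2|z-w|^{-2}\ll L$ whenever $\Re w\le0$. The total contribution is $O(P/L)$.

*The other terms.* Cover the remaining primes by $O(\eta L+\log L)$ intervals $(P',2P']$ with $P/L^2\le P'\le R_1$. It suffices to show that each interval contributes $O(P/L)$. Fix $P'$ and put
$$M=\min(P,P'),\qquad\Delta=\Bigl|\log q-\frac\mu\lambda\log p\Bigr|\asymp L\,|t-t'|.$$
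We first show that
$$\tau\ll\frac M{P'}(1+M\Delta)^{-2}.\tag{4.6}$$

Suppose that $P'\le P$. Then $\varepsilon$ and $|w_0-w_1|$ are $O(1/(P'L))$. If $P'\Delta$ is large, both $|z-w_0|$ and $|z-w_1|$ are $\gg\Delta/L$, and (4.6) follows. Otherwise it follows from $\tau\le2$.

Suppose that $P'>P$. Then $|w_0-w_1|\ll\varepsilon P/P'$. Each $w$ on the segment from $w_0$ to $w_1$ satisfies $|z-w|\ge\varepsilon$, and hence
$$|z-w|\gg|z-w_0|\gg\varepsilon(1+P\Delta).$$
Integrating $2(z-w)^{-3}$ along this segment gives (4.6).

Next, let $\delta\ge1/M$. We claim that
$$\#\{(p,\lambda,q,\mu):(q,\mu)\ne(p,\lambda),\ \Delta\le\delta\}\ll\delta PP'/L.\tag{4.7}$$
If $\delta\ge1$, each of the $O(PP'/L)$ triples $(p,\lambda,q)$ allows $O(\delta)$ values of $\mu$.

If $\delta<1$, then $\mu=\lambda\log P'/\log P+O(1)$, which leaves $O(L)$ pairs $(\lambda,\mu)$. For each pair, $\rho=\mu/\lambda$ lies in $[0.9,1.1]$, and either $\rho=1$ or $|\rho-1|\gg1/L$. Moreover, $|q-p^\rho|\ll\delta P'$ and $\delta P'\ge1$. Lemma 4.2 allows $O(\delta PP'/L^2)$ pairs $(p,q)$. This proves (4.7).

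Applying (4.6) and (4.7) with $\delta=2^k/M$ bounds the contribution of $(P',2P']$ by a constant times
$$\frac M{P'}\sum_{k\ge0}4^{-k}\,\frac{2^k}M\,\frac{PP'}L\ll\frac PL.\qquad∎$$

### 4.4 Large primes

For $k=3,4$, put $K_k(v)=\sum_{\mu\in Q^{-1}\mathbb Z}|v-2\pi i\mu|^{-k}$. Thus $h_j'\ll K_3$ and $h_j''\ll K_4$. For a test point $z$ and $y\ge1$,
$$\int_y^{y+1}K_k(zv)\,dv\ll(\varepsilon y)^{1-k},\qquad\sum_{y<\log n\le y+1}K_3(z\log n)\ll(\varepsilon y)^{-3}+e^y(\varepsilon y)^{-2}.\tag{4.8}$$
Indeed, $|zv-2\pi i\mu|\gg\varepsilon y+|tv-2\pi\mu|$. The intervals $t[y,y+1]-2\pi\mu$ have bounded overlap, and the points $t\log n$ are $\gg e^{-y}$ apart.

Let $\gamma_j=\lim_{X\to\infty}X\xi_j(X)$, and define
$$A_j(z)=\sum_{R_1<q\le R^4}\frac{\log^2q}q\,h_j'(z\log q),\qquad B_j(z)=\sum_{q>R^4}\frac{\log^2q}q\,h_j'(z\log q).$$

**Lemma 4.4.** *At every test point,*
$$\varepsilon^2\Phi_2(z)=-\varepsilon^2\sum_{j\le r}\gamma_j\bigl(A_j(z)+B_j(z)\bigr)+o(1).$$

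*Proof.* Let $q>R_1$ and $v=z\log q$. Then $|\xi_j(q)|/\Re v\ll(P/q)^\theta\le q^{-\eta/2}$. Taylor's theorem and the bound $K_4(v)\le K_3(v)/\Re v$ give
$$h_j(v)-h_j(v+\xi_j(q))=-\xi_j(q)h_j'(v)+O\bigl(q^{-\theta-\eta/2}K_3(v)\bigr).$$
The right-hand side equals $-\gamma_jq^{-1}h_j'(v)+O(q^{-\sigma}K_3(v))$, where
$$\sigma=\min\bigl(\theta+\eta/2,\ \max(\theta,1+1/N)\bigr).$$
Note that $\sigma>1$ and $\sigma\ge\theta$. By (4.3) and (4.8), the errors contribute
$$\ll_\eta\varepsilon^{-1}R_1^{-\sigma}+R_1^{1-\sigma}\ll LR^{-\eta}+R_1^{1-\sigma}=o(1)$$
to $\varepsilon^2\Phi_2(z)$. ∎

If $\theta>1$, all $\gamma_j$ vanish. For the rest of this subsection, we therefore assume that $\theta=1$, so that $\varepsilon\asymp1/(PL)$.

**Lemma 4.5.** *At every test point, $\varepsilon^2B_j(z)=o(1)$.*

*Proof.* We use Huxley's theorem [Hux72] in the form
$$\sum_{x<q\le x+h}\log q=h\bigl(1+O(1/\log x)\bigr)\qquad(x^{3/5}\le h\le x);$$
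see also [IK04, Ch. 10]. Partition $(4L,\infty)$ into consecutive intervals $J=(y,y+e^{-2y/5}]$. For each of them,
$$\sum_{\log q\in J}\frac{\log q}q=|J|\bigl(1+O(1/y)\bigr).$$
Put $f(y)=yh_j'(zy)$. On $J$, this function differs from its mean by at most $\int_J|f'|$. Hence
$$B_j(z)=\int_{4L}^\infty f(y)\,dy+O\Bigl(\int_{4L}^\infty\Bigl(\frac{|f(y)|}y+e^{-2y/5}|f'(y)|\Bigr)dy\Bigr).$$
By (4.8), the error multiplied by $\varepsilon^2$ is $O(1/L+\varepsilon^{-1}R^{-8/5})=o(1)$.

The function $f$ has the primitive
$$\frac yz\,h_j(zy)+\frac1{z^2}\,\frac{\omega_je^{-zy}}{1-\omega_je^{-zy}},$$
which vanishes at infinity. Its absolute value is $\ll y(\varepsilon y)^{-2}+(\varepsilon y)^{-1}$. Thus $\varepsilon^2\int_{4L}^\infty f\ll1/L$. ∎

The same argument for $A_j$ would require an asymptotic formula for primes in intervals far shorter than Huxley's. Instead, we use our freedom to choose $P$.

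**Lemma 4.6.** *For each large $R$, there is $P\in[R,R^{1+\eta}]$ such that*
$$\sum_{\mathcal T}\varepsilon^2|A_j(z)|\ll_\eta PL^{-1/4}\qquad(j\le r).$$

*Proof.* Put $m_q=\log^2q/q$ and
$$H(w)=\sum_{R_1<q\le R^4}\frac{m_q}{(\log q-w)^3}.$$
This function does not depend on $P$, and $\sum m_q\ll L^2$. We have
$$A_j(z)=-2z^{-3}\sum_{\mu\in\Lambda_j}H(w),\qquad w=\frac{2\pi i\mu}z=\frac{2\pi\mu(t+i\varepsilon)}{t^2+\varepsilon^2}.$$
If $\Re w\notin[L/2,5L]$, then $H(w)\ll L^2(L+|\mu|)^{-3}$. These terms contribute $O(1)$ to $A_j(z)$ and are negligible.

Let $\mathcal U$ be the set of triples $(p,\lambda,\mu)\in\mathcal T\times Q^{-1}\mathbb Z$ with $\Re w\in[L/2,5L]$. For these triples, $\mu\asymp L$ and
$$\Re w=\frac\mu\lambda\log p+O(1/P),\qquad\frac1{CP}\le\Im w\le\frac CP,\tag{4.9}$$
where $C\ge1$ depends only on $W$ and $I$. It suffices to find $P$ with
$$\sum_{\mathcal U}|H(w)|\ll_\eta P^3L^{7/4}.\tag{4.10}$$

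*Step 1: choosing $P$.* Put $S(v)=\sum m_qq^{-iv}$, summed over $R_1<q\le R^4$. For $\Im w>0$,
$$H(w)=\frac1{2i}\int_0^\infty v^2S(v)e^{ivw}\,dv.$$
Let $y_0=R^{-1-3\eta/2}$. Plancherel's theorem and the inequality $\int_{y_0}^\infty y^3v^4e^{-2yv}dy\le6e^{-y_0v}$ give
$$\int_{y_0}^\infty\!\!\int_{\mathbb R}y^3|H(x+iy)|^2dx\,dy\ll\int_{\mathbb R}e^{-y_0|v|}|S(v)|^2dv=\sum_{q,q'}\frac{2y_0\,m_qm_{q'}}{y_0^2+\log^2(q/q')}.$$

By the Brun–Titchmarsh inequality, an interval of length $h\ge2$ contains $O(h/\log h)$ primes. Since $R_1y_0=R^{\eta/2}$, the primes $q'$ with $\log q'$ in any interval of length $y_0$ have total weight $\ll_\eta y_0L$. The double sum is therefore $\ll_\eta L\sum m_q\ll L^3$.

Let $P$ run through the $\gg\eta L$ numbers $2^kR$ in $[R,R^{1+\eta}]$. The strips
$$\Sigma_P=\{w:1/(2CP)\le\Im w\le2C/P\}$$
have bounded overlap and lie above the line $\Im w=y_0$. One of them thus satisfies
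$$\iint_{\Sigma_P}|H|^2\ll_\eta P^3L^2.\tag{4.11}$$
Fix this $P$.

*Step 2: the points $w$ are spread out.* Let $E$ count the ordered pairs of triples $(p,\lambda,\mu)$ and $(p',\lambda',\mu')$ in $\mathcal U$ with $|w-w'|\le1/P$. For such a pair, put $\rho=\mu\lambda'/(\lambda\mu')$. By (4.9),
$$|p'-p^\rho|\ll1,\qquad\rho=1+O(1/L).$$
The second condition leaves $O(L^3)$ quadruples $(\lambda,\mu,\lambda',\mu')$.

If $\rho\ne1$, then $|\rho-1|\gg L^{-2}$, and Lemma 4.2 allows $O(P/L^2)$ pairs $(p,p')$ per quadruple. By the divisor bound, only $O(L^{5/2})$ quadruples have $\rho=1$, and each allows $O(P/L)$ pairs. Hence
$$E\ll PL^{3/2}.$$

*Step 3: conclusion.* Around each $w$ arising from $\mathcal U$, draw the disc of radius $1/(2CP)$. These discs lie in $\Sigma_P$. Let $\chi$ be the sum of their indicator functions, so that $\iint\chi^2\ll P^{-2}E$. The mean value property, the Cauchy–Schwarz inequality, and (4.11) give
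$$\sum_{\mathcal U}|H(w)|\ll P^2\iint_{\Sigma_P}\chi\,|H|\ll_\eta P^2\,(P^{-2}E)^{1/2}(P^3L^2)^{1/2}\ll P^3L^{7/4}.$$
This is (4.10). ∎

### 4.5 Proof of Theorem 2.1

*Proof of Proposition 4.1.* Choose $P$ by Lemma 4.6 if $\theta=1$, and take $P=R$ otherwise. By (4.5) and Lemmas 4.3–4.6,
$$\tfrac9{10}\,\#\mathcal T\le\sum_{\mathcal T}\varepsilon^2|\Phi(z)|+O(\eta P)+o(P).$$
Since $\Phi$ is bounded near $iI$, the sum on the right is $o(P)$. But $\#\mathcal T\gg P$, with a constant independent of $\eta$. Taking $\eta$ small and then $R$ large gives a contradiction. ∎

*Proof of Theorem 2.1.* Lemma 2.5 provides the continuation to $\Re s>\beta$. If (C1) fails, apply Proposition 3.2. If (C1) holds, then $W$ is not steep and Lemma 2.4 applies. Since $W$ is not critical, all $a_j$ vanish. Hence $\xi_j=O(1/X)$ for all $j\le r$, and Proposition 4.1 completes the proof. ∎

**Remark 4.7.** The primes up to $P$ contribute $\asymp P$ points $w_0$ to $iI$. For primes near $P$, the distance $|w_0-w_1|$ is $O(1/(P\log P))$, which is smaller than the mean spacing. This is why a single pair $w_0,w_1$ can be detected. For a critical polynomial, the distance can be of order $P^{-1/2}/\log P$, and our argument does not apply.

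## 5 Applications to zeta functions

### 5.1 A criterion

Numerators of zeta functions are not usually known to be reduced. The following lemma avoids the need to factor them.

**Lemma 5.1.** *Let $W\in\mathcal W\setminus\{1\}$, not necessarily reduced, satisfy one of the following conditions.*

1. *The ghost has a root in the open unit disc.*
2. *We have $\beta\in\mathbb Z$, $W_0=1+u$, and $W(X,-X^{-\beta})\ne0$.*

*Then $\Re s=\beta$ is a natural boundary for $Z_W$.*

*Proof.* Each inverse root of a cyclotomic element of $\mathcal W$ is a root of unity times a power of $X$. In both cases, some $X^\beta\alpha_j$ with $j\le r$ is not of this form; in the first case, we may take $|\omega_j|>1$. This is therefore an inverse root of the reduced factor of $W$. That factor has the same $\beta$, and its ghost divides $W_0$. Now apply the corresponding part of Corollary 2.2. ∎

### 5.2 Hadamard products

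The ask zeta function of a module of integer matrices is the Dirichlet series whose $m$th coefficient is the average size of the kernel of its elements modulo $m$ [Ros18]. Class- and orbit-counting zeta functions similarly enumerate conjugacy classes and linear orbits of the groups of $\mathbb Z/m\mathbb Z$-points of a group scheme.

Let $\mathsf F_{2,d}$ be the free class-$2$-nilpotent group scheme on $d$ generators, and let $\mathsf U_d$ be the group scheme of upper unitriangular $d\times d$ matrices. For the groups below, we omit the finitely many primes excluded from the formulae in [CMR24]. Adding finitely many Euler factors rational in $p^{-s}$ does not affect a natural boundary.

With a single factor, each of the following zeta functions is meromorphic on $\mathbb C$. A second factor destroys this property.

**Theorem 5.2.** *Let $n\ge2$.*

1. *Let $d_k,e_k\ge1$ satisfy $d_k-e_k=\delta$ for $1\le k\le n$. The ask zeta function of $\mathrm M_{d_1\times e_1}(\mathbb Z)\oplus\dots\oplus\mathrm M_{d_n\times e_n}(\mathbb Z)$ has natural boundary*
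$$\Re s=\max\bigl(\delta,(n-1)\delta\bigr).$$
2. *Let $d_1,\dots,d_n\ge2$. The class-counting zeta function of $\mathsf F_{2,d_1}\times\dots\times\mathsf F_{2,d_n}$ has natural boundary*
$$\Re s=n-1+\sum_k\binom{d_k}2.$$
3. *Let $d_1,\dots,d_n\ge1$. The orbit-counting zeta function of $\mathsf U_{d_1+1}\times\dots\times\mathsf U_{d_n+1}$ has natural boundary $\Re s=n$.*

*Proof.* We begin with an observation on descent polynomials. Let $l_1\ge\dots\ge l_n\ge1$ have sum $D$. Cut the word $12\cdots D$ into consecutive blocks of lengths $l_1,\dots,l_n$. Let $A(u)=\sum u^{\operatorname{des}\sigma}$, summed over the shuffles $\sigma$ of these blocks. MacMahon's identity states that
$$\frac{A(u)}{(1-u)^{D+1}}=\sum_{m\ge0}\prod_k\binom{m+l_k}{l_k}u^m.$$
The coefficient of $u$ in $A$ is thus
$$\prod_k(l_k+1)-D-1\ge l_1(D-l_1),$$
with strict inequality for $n\ge3$. No descent starts at a letter of the first block, so $\deg A\le D-l_1$. If $A$ has no root in the open unit disc, its coefficient of $u$ is at most its degree. This forces $n=2$ and $l_1=l_2=1$.

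(1) By [CMR24, Cor. 5.11], the local factors have a cyclotomic denominator and the numerator
$$W(X,Y)=\sum_{\boldsymbol a}\ \prod_{k\text{ coloured in }\boldsymbol a}(-X^{-d_k})\prod_{m\in\operatorname{Des}(\boldsymbol a)}X^{\delta(n-m)}Y.$$
Here $\boldsymbol a$ runs over the permutations of $1,\dots,n$ in which each letter may be coloured. The set $\operatorname{Des}(\boldsymbol a)\subseteq\{0,\dots,n-1\}$ contains $0$ exactly when the first letter is coloured. It is the usual descent set if no letter is coloured, and it is empty only for the uncoloured identity.

Put $\beta=\max(\delta,(n-1)\delta)$. A descent at $m\ge1$ contributes at most $\beta$ to the exponent of $X$. A descent at $0$, together with the coloured first letter $k$, contributes
$$\delta n-d_k=\delta(n-1)-e_k<\beta.$$
Every other coloured letter lowers the exponent. Hence $\beta$ is the largest slope, and only uncoloured permutations contribute to the ghost.

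For $\delta=0$, the ghost is $A$ with all $l_k=1$. For $\delta\ne0$, it is $1+(n-1)u$. If $n\ge3$, Lemma 5.1(1) applies in either case. If $n=2$, the ghost is $1+u$, and [CMR24, Ex. 2.3] gives
$$W(X,-X^{-\delta})=(X^{-d_1}+X^{-d_2})(1+X^\delta)\ne0.$$
So Lemma 5.1(2) applies.

(2) By [CMR24, Cor. 5.14], this is the case $\delta=1$ of (1), translated by $\sum_k\binom{d_k}2$.

(3) Order the $d_k$ decreasingly and take $l_k=d_k$. By [CMR24, Cor. 5.15], the local factor is $W(p,p^{n-s})/(1-p^{n-s})^{D+1}$. Here $W\in\mathcal W\cap\mathbb Z[X^{-1},Y]$ and $W(\infty,Y)=A(Y)$. Lemma 5.1(1) applies with $\beta=0$, unless $n=2$ and $d_1=d_2=1$. In that case, $W$ is the numerator in (1.1), which was treated in (1). ∎

**Example 5.3.** The function (1.1) has the imaginary axis as its natural boundary. Let $k_m$ be the number of conjugacy classes of the Heisenberg group over $\mathbb Z/m\mathbb Z$. Then
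$$\sum_{m\ge1}k_m^2m^{-s}=\zeta(s-2)\zeta(s-3)\zeta(s-4)\prod_p\bigl(1+(p^3-2p^2-2p+1)p^{-s}+p^{3-2s}\bigr)$$
has natural boundary $\Re s=3$. In both examples, no point of the boundary is a limit of zeros or poles.
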